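# The Wasserstein convergence rate of the empirical measure of an arbitrary distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the expected transport cost between a probability measure on a Polish space and its empirical measure by one explicit integral of ball masses. For the cost $d^p$ with $p<1$, the estimate is sharp up to constants, for every measure and every sample size. For $p=1$ it is sharp up to a factor $\log n$. In Hilbert space this improves to $\sqrt{\log n}$, which is optimal. For every $p$ we determine the exact convergence exponent whenever the cost decays more slowly than $n^{-1/2}$. For compactly supported measures on Euclidean space this exponent is given by a Rényi dimension. This closes the gap between the bounds of Weed and Bach.

## 1. The problem and previous results

Let $(\mathcal X,d)$ be a complete separable metric space and let $p>0$. Let $\mu$ be a Borel probability measure with $\int d(o,x)^p\,d\mu(x)<\infty$ for some $o\in\mathcal X$. Write
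$$T_p(\nu,\mu)=\inf_\pi\int d(x,y)^p\,d\pi(x,y),$$
where $\pi$ ranges over couplings of $\nu$ and $\mu$. For $p\ge1$, the Wasserstein distance is $W_p=T_p^{1/p}$. Let $\mu_n$ be the empirical measure of $n$ independent samples from $\mu$, and put
$$e_n=\mathbb E\,T_p(\mu_n,\mu),\qquad u_n=\inf_{y_1,\dots,y_n}T_p\Big(\frac1n\sum_{i}\delta_{y_i},\,\mu\Big).$$
The problem, which goes back to Dudley [D], is to determine the order of $e_n$ from $\mu$. The best previous results I know are the following.

* **Upper bounds** in terms of dimension, moments or covering numbers appear in [D, DSS, BLG, FG], and recently in [DFM, J]. They need not be sharp for a given measure.
* **Special cases.** Bobkov and Ledoux [BL] give two-sided bounds for $\mathbb EW_1$ on the real line. For the uniform law on the square, Ajtai, Komlós and Tusnády [AKT] found the order $\sqrt{\log n/n}$.
* **Exponents.** On compact spaces, Weed and Bach [WB] prove $n^{-1/t}\lesssim\mathbb EW_p(\mu_n,\mu)\lesssim n^{-1/s}$ for $t<d_*(\mu)$ and $s>d_p^*(\mu)$. Their two dimensions differ in general, and $d_p^*\ge2p$ by definition.
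* **Reduction to quantization.** Boedihardjo [B] characterizes $\mathbb EW_1$, up to a polylogarithmic factor, through the equal-weight quantization errors $u_{2^k}$. He gives upper bounds of the same kind for $p>1$. As he notes, these quantization errors are themselves not well understood. For bounds on them in Euclidean space, see [C].

Iyer and Venkatraman [IV] recorded in December 2025 that the sharp rate for general distributions was, to their knowledge, unknown.

## 2. Results

Let $b_r(x)=\mu(B(x,r))$, where balls are closed. Define
$$\Phi_n=\int_{\mathcal X}\int_0^\infty\frac{\mathbf 1\{b_r(x)\le 1/2\}}{\sqrt{1+n\,b_r(x)}}\;p\,r^{p-1}\,dr\,d\mu(x)$$
and
$$\rho_n(x)=\inf\Big\{r\ge0:b_r(x)>\frac1{2n}\Big\},\qquad R_n=\int\rho_n^p\,d\mu .$$
In the next two theorems, constants depend only on their subscripts. In particular, they do not depend on the space, the measure or $n$.

**Theorem 1.** *For every $n\ge1$ the following hold.*

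*(a) For every $p>0$,*
$$c_pR_n\le u_n\le e_n\le C_p\Phi_n,\qquad \Phi_n\asymp n^{-1/2}\sum_{m=1}^n m^{-1/2}R_m .$$

*(b) For $0<p<1$,*
$$c_p\Phi_n\le e_n\le C_p\Phi_n .$$

*(c) For $p=1$ we have $e_n\ge c\,\Phi_n/\log(n+1)$. If $\mathcal X$ is a Hilbert space, of finite or infinite dimension, then*
$$\frac{c\,\Phi_n}{\sqrt{\log(n+1)}}\le \mathbb EW_1(\mu_n,\mu)\le C\,\Phi_n .$$

**Theorem 2.** *For $p>0$ and $0<\gamma<1$,*
$$c_pR_n\le u_n\le C_{p,\gamma}\,n^{-\gamma}\sum_{m=1}^n m^{\gamma-1}R_m .$$

The following consequence is two-sided for every $p$, including $p=2$.

**Corollary 3.** *For $p>0$, $0\le\alpha<1/2$ and all $n$,*
$$\max_{m\le n}m^\alpha e_m\asymp_{p,\alpha}\max_{m\le n}m^\alpha R_m .$$
*The same holds with $u_m$ in place of $e_m$ for $0\le\alpha<1$.*

For $\mu$ with bounded support, define the $L^q$-spectrum and a critical value by
$$\beta(q)=\limsup_{r\to0}\frac{\log\int b_r^{\,q-1}d\mu}{\log(1/r)},\qquad q_p=\inf\{q\in(0,1]:\beta(q)<p\}.$$

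**Corollary 4 (exact exponent).** *Suppose $\mu$ has bounded support.*

1. *If $q_p\ge1/2$, then $\limsup_n \log e_n/\log n=q_p-1$.*
2. *If $q_p<1/2$, then $e_n=O(n^{-1/2})$. This order is exact if $p\le1$ and $\mu$ is not a point mass.*
3. *If $q_p>0$, then $\limsup_n\log u_n/\log n=q_p-1$.*

*In particular, for $p\ge1$ and $q_p\ge1/2$,*
$$\limsup_{n\to\infty}\frac{\log n}{-\log\mathbb EW_p(\mu_n,\mu)}=\frac p{1-q_p}.\tag{1}$$

Thus the optimal replacement for $d_p^*$ in the Weed–Bach theorem is $\max\{2p,\,p/(1-q_p)\}$.

In Euclidean space, $\beta$ agrees on $(0,1)$ with the dyadic $L^q$-spectrum (see [KNZ]), and it is continuous on $(0,1]$. Hence $\beta(q_p)=p$, and (1) is the Rényi dimension $\beta(q)/(1-q)$ at $q=q_p$.

**Corollary 5 (parametric rate).** *For $0<p<1$, we have $e_n=O(n^{-1/2})$ if and only if*
$$\int_{\mathcal X}\int_0^\infty\frac{\mathbf 1\{b_r(x)\le1/2\}}{\sqrt{b_r(x)}}\,r^{p-1}\,dr\,d\mu(x)<\infty .$$
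*The same condition is necessary and sufficient for the central limit theorem for $\sqrt n(\mu_n-\mu)$ in the norm dual to the $p$-Hölder seminorm.*

For Lipschitz functions on the line, the corresponding criterion is due to Giné and Zinn [GZ].

**Limits of the results.** Section 8 shows that both Hilbert space bounds in Theorem 1(c) are attained. It also shows that, for $p>1$, the orders of the ball masses do not determine rates faster than $n^{-1/2}$. I do not know whether the factor $\sqrt{\log(n+1)}$ suffices in every metric space.

**Method.** The starting point is the determination of the upper quantization dimension by Kesseböhmer, Niemann and Zhu [KNZ]. They give each dyadic cube a weight combining its mass and its size. A partition adapted to this weight gives the upper bound, and a well-separated family of cubes gives the matching lower bound. The resulting critical equation is $\beta(q)=pq$.

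We follow this scheme with the weight $r^p\mu(A)/\sqrt{1+n\mu(A)}$ for a set $A$ at scale $r$. The critical equation becomes $\beta(q)=p$. The main new steps are Lemmas 6 and 8, which produce the adapted partitions and the separated families without any assumption on dimension.

Transport along nested partitions is standard [AKT, DSS, BLG, WB]. The stopped test function of Section 6 adapts the lower-bound idea of [AKT]. The radius $\rho_n$ also appears in [CCM].

## 3. Preliminaries and a deterministic lower bound

Put $r_k=16^k$ for $k\in\mathbb Z$. For every nonincreasing $F\ge0$,
$$\int_0^\infty F(r)\,p\,r^{p-1}dr\asymp_p\sum_k r_k^pF(r_k).\tag{2}$$
Fix $n$ and $\gamma\in(0,1)$, and write
$$\hat t=1+nt,\qquad \varphi(t)=t\,\hat t^{-\gamma},\qquad I(r)=\int_{\{b_r\le1/2\}}(1+nb_r)^{-\gamma}d\mu .$$
The function $\varphi$ is increasing, concave and countably subadditive, and $I$ is nonincreasing. Let $\Phi_n^\gamma=\int_0^\infty I(r)\,p\,r^{p-1}dr$, so that $\Phi_n=\Phi_n^{1/2}$.

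We have $I\le1$. As soon as $\mu(B(o,r/2))>1/2$, we also have $I(r)\le\mu(B(o,r/2)^c)$. Hence $\Phi_n^\gamma<\infty$.

By Fubini's theorem,
$$R_m=\int_0^\infty\mu\Big\{b_r\le\frac1{2m}\Big\}\,p\,r^{p-1}dr.\tag{3}$$
The quantity $n^{-\gamma}\sum_{m\le\min(n,\,1/(2b))}m^{\gamma-1}$ vanishes for $b>1/2$. For $b\le1/2$ it is comparable to $(1+nb)^{-\gamma}$. Therefore
$$\Phi_n^\gamma\asymp_\gamma n^{-\gamma}\sum_{m=1}^n m^{\gamma-1}R_m.\tag{4}$$

**Proof that $u_n\ge c_pR_n$.** A coupling of $\frac1n\sum_i\delta_{y_i}$ and $\mu$ splits $\mu$ into measures $\mu^i$ of mass $1/n$. Its cost is $\sum_i t_i$, where $t_i=\int d(x,y_i)^p\,d\mu^i(x)$.

The open ball of radius $\rho_n(y_i)$ about $y_i$ has $\mu$-mass at most $1/(2n)$. So $t_i\ge\rho_n(y_i)^p/(2n)$. Since $\rho_n$ is 1-Lipschitz,
$$\int\rho_n^p\,d\mu^i\le2^p\big(\rho_n(y_i)^p/n+t_i\big)\le3\cdot2^p\,t_i .$$
Summing over $i$ proves the claim. ∎

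## 4. Upper bounds

An *$r$-partition* is a countable Borel partition of $\mathcal X$ into nonempty cells of diameter at most $r$. Define
$$h(\mathcal P)=\sum_{A\in\mathcal P:\ \mu(A)\le1/2}\varphi(\mu(A)),\qquad H(r)=\inf\{h(\mathcal P):\mathcal P\text{ is an $r$-partition}\}.$$
We have $H\le1$. Taking $B(o,r/2)$ as one cell shows that $H(r)\le\mu(B(o,r/2)^c)$ for large $r$. Hence
$$\sum_k r_k^pH(r_k)<\infty.\tag{5}$$

**Lemma 6 (adaptive merging).** *For $r>0$ and $\Lambda\ge2$,*
$$H(16r)\le\Lambda^\gamma I(r)+2\Lambda^{-\gamma(1-\gamma)}H(r).$$

*Proof.* Let $\mathcal P$ be an $r$-partition. For each cell $A$ choose $x_A\in A$, and put $m_A=\mu(A)$ and $M_A=b_{2r}(x_A)$. We build a $16r$-partition by treating three kinds of cells.

*Central cells.* Let $Y=\{z:b_r(z)>1/2\}$. Two balls of mass greater than $1/2$ intersect, so $\operatorname{diam}Y\le2r$. Call $A$ central if $B(x_A,2r)$ meets $Y$.

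If $Y\ne\varnothing$, merge all central cells. Their union has diameter at most $8r$, and it contains $B(z,r)$ for each $z\in Y$. Its mass therefore exceeds $1/2$, so it contributes nothing to $h$.

If $A$ is not central, then $b_r\le1/2$ on $B(x_A,2r)$. Consequently every cell meeting this ball, including $A$ itself, has mass at most $1/2$.

*Good cells.* Call a noncentral cell good if $\hat M_A\le\Lambda\hat m_A$. Leave the good cells unchanged. For $x\in A$ we have $b_r(x)\le M_A$, so
$$\varphi(m_A)\le\Lambda^\gamma\int_A(1+nb_r)^{-\gamma}d\mu .$$
The good cells therefore contribute at most $\Lambda^\gamma I(r)$.

*Remaining cells.* Leave the null ones unchanged, and list the others in order of nonincreasing mass. Going through the list, make $A$ a *leader* if $d(x_A,x_G)>5r$ for all earlier leaders $G$. Otherwise attach $A$ to an earlier leader $G$ with $d(x_A,x_G)\le5r$. Merge each leader with the cells attached to it. The resulting clusters have diameter at most $12r$.

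For a leader $G$, let $t_G$ be the mass of its cluster, and put
$$S_G=\sum_{A\text{ in the cluster of }G}\varphi(m_A),\qquad S'_G=\sum_{A\cap B(x_G,2r)\ne\varnothing}\varphi(m_A).$$
No cell meets two of the balls $B(x_G,2r)$, and all cells in these sums have mass at most $1/2$. Hence $\sum_GS_G\le h(\mathcal P)$ and $\sum_GS_G'\le h(\mathcal P)$.

The leader is a heaviest cell of its cluster, so $t_G\le\hat m_G^\gamma S_G$. This gives
$$\varphi(t_G)\le t_G^{1-\gamma}n^{-\gamma}\le S_G^{1-\gamma}\big(\hat m_G^{1-\gamma}/n\big)^\gamma .$$
On the other hand, $\hat M_G>\Lambda\hat m_G\ge2$. Subadditivity gives
$$S'_G\ge\varphi(M_G)=\frac{\hat M_G-1}{n\hat M_G^\gamma}\ge\frac{(\Lambda\hat m_G)^{1-\gamma}}{2n}.$$
Thus $\varphi(t_G)\le2\Lambda^{-\gamma(1-\gamma)}S_G^{1-\gamma}(S'_G)^\gamma$. By Hölder's inequality, the clusters contribute at most $2\Lambda^{-\gamma(1-\gamma)}h(\mathcal P)$. Taking the infimum over $\mathcal P$ completes the proof. ∎

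Choose $\Lambda$ so that $2\cdot16^p\Lambda^{-\gamma(1-\gamma)}\le1/2$. Apply Lemma 6 with $r=r_k$, multiply by $r_{k+1}^p$, and sum over $k$. By (5), the last term can be absorbed into the left side. Using (2), we obtain
$$\sum_k r_k^pH(r_k)\le C_{p,\gamma}\Phi_n^\gamma.\tag{6}$$

**Lemma 7.** *We have $u_n\le C_p\sum_k r_k^pH(r_k)$. If $\gamma=1/2$, the same bound holds for $e_n$.*

*Proof.* Fix $k_0$. For $k\ge k_0$, choose $r_k$-partitions $\mathcal P_k$ with $h(\mathcal P_k)\to0$, and discard their null cells.

*Making the partitions nested.* Independently, let each $A\in\mathcal P_k$ choose a parent $A'\in\mathcal P_{k+1}$ with probability $\mu(A\cap A')/\mu(A)$. This defines a random forest. For $A\in\mathcal P_k$, let $\tilde A$ be the union of its descendants in $\mathcal P_{k_0}$, with $\tilde A=A$ when $k=k_0$.

The sets $\tilde A$ form nested partitions of a set of full measure. Induction on $k$ gives $\mathbb E\mu(\tilde A)=\mu(A)$. Each cell meets its parent, so $\operatorname{diam}\tilde A\le2\sum_{j\le k}r_j\le3r_k$.

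*Choosing the points.* We construct a random equal-weight measure $\nu$ on $n$ points such that, conditionally on the forest,
$$\mathbb E|\nu(\tilde A)-\mu(\tilde A)|\le4\varphi(\mu(\tilde A))\quad\text{for all }A.\tag{7}$$
Write $t=\mu(\tilde A)$. For $\gamma=1/2$, take $\nu=\mu_n$, independent of the forest. The left side of (7) is then at most $\min(2t,\sqrt{t/n})\le4\varphi(t)$.

For general $\gamma$, use systematic sampling. Order the components of the forest, and order the children of each vertex. This orders $\mathcal P_{k_0}$ so that the descendants of each vertex are consecutive. In this order, assign to the cells of $\mathcal P_{k_0}$ disjoint subintervals of $[0,1)$ whose lengths are their masses. Each $\tilde A$ then corresponds to an interval, up to a null set.

Let $U$ be uniform on $[0,1)$. For $0\le i<n$, place an atom of mass $1/n$ in the cell whose interval contains $(i+U)/n$. Then $\nu(\tilde A)$ has mean $t$ and differs from $t$ by at most $1/n$. So the left side of (7) is at most $\min(2t,1/n)\le4\varphi(t)$.

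*Transport.* For $k=k_0,k_0+1,\dots$, match as much of the still unmatched mass of $\nu$ and $\mu$ as possible inside each $\tilde A$ with $A\in\mathcal P_k$. The mass left unmatched after step $k$ is
$$D_k=\frac12\sum_{A\in\mathcal P_k}|\nu(\tilde A)-\mu(\tilde A)|\le\sum_{A\in\mathcal P_k:\ \mu(A)\le1/2}|\nu(\tilde A)-\mu(\tilde A)|.$$
The inequality holds because the signed differences sum to zero and at most one cell is omitted.

By (7) and the concavity of $\varphi$, we have $\mathbb ED_k\le4h(\mathcal P_k)$. In particular, $D_k\downarrow0$ almost surely. The procedure therefore defines a coupling, and
$$\mathbb ET_p(\nu,\mu)\le(3r_{k_0})^p+4\sum_{k\ge k_0}(3r_{k+1})^p\,h(\mathcal P_k).$$
Optimize over the partitions and let $k_0\to-\infty$. ∎

Lemma 7, inequality (6) and Section 3 prove Theorem 1(a) and Theorem 2.

## 5. Lower bounds for $p\le1$

In Sections 5 and 6 we take $\gamma=1/2$ and $p\le1$. Put $L=3\cdot2^{10}$.

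A *site* $Q$ consists of a level $k\in\mathbb Z$ and a centre $c_Q\in\mathcal X$. Its radius, mass and weight are
$$r_Q=r_k,\qquad m_Q=b_{r_Q}(c_Q),\qquad w_Q=r_Q^p\sqrt{m_Q/n}.$$
Its *core* is the ball $B(c_Q,r_Q/16)$.

**Lemma 8 (separated family).** *There is a family of sites, finite at each level, with the following properties.*

* *(S1) Distinct centres at level $k$ are more than $r_k/2$ apart.*
* *(S2) Each site has $m_Q\le1/2$, and its core has mass at least $\max\{1/(2n),\,m_Q/L\}$.*
* *(S3) $\Phi_n\le C_p\big(R_n+\sum_Qw_Q\big)$.*

*Proof.* Fix $r=r_k$ and split the set $\{b_r\le1/2\}$ into three parts.

* Points with $1+nb_r>2^{10}(1+nb_{r/16})$ contribute at most $I(r/16)/32$ to $I(r)$.
* Other points with $b_{r/16}\le1/(2n)$ contribute at most $\mu\{b_{r/16}\le1/(2n)\}$.
* The remaining points satisfy $b_{r/16}>1/(2n)$ and $b_r\le Lb_{r/16}$.

As centres at level $k$, take a maximal subset of the third part with mutual distances greater than $r/2$. Properties (S1) and (S2) hold. The cores are disjoint, so there are finitely many centres.

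Partition the third part into Borel sets $A_Q\subset B(c_Q,r/2)$. On $A_Q$ we have $b_r\ge\mu(A_Q)$. So $A_Q$ contributes at most $\varphi(\mu(A_Q))\le\sqrt{m_Q/n}$ to $I(r)$. Since $16^p\le16$,
$$r_k^pI(r_k)\le\frac12r_{k-1}^pI(r_{k-1})+r_k^p\,\mu\Big\{b_{r_{k-1}}\le\frac1{2n}\Big\}+\sum_{Q\text{ at level }k}w_Q .$$
Sum over $k$ and absorb the first term on the right, whose sum is finite. Then (2) and (3) give (S3). ∎

Fix a smooth function $\theta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/16]$ and $0$ on $[1/8,\infty)$. Define
$$f_Q(x)=\theta\Big(\frac{d(x,c_Q)}{r_Q}\Big),\qquad V_Q=B(c_Q,r_Q/8),\qquad Z_Q=\sqrt{\frac n{m_Q}}\int f_Q\,d(\mu_n-\mu).$$
The function $f_Q$ vanishes outside $V_Q$, and the sets $V_Q$ at a given level are disjoint. By (S2),
$$\frac{m_Q}{2L}\le\mu\{f_Q=1\}\,\mu\{f_Q=0\}\le\operatorname{Var}_\mu f_Q\le m_Q .$$
For centred i.i.d. variables $\xi_i$ in a Hilbert space, expanding the fourth power gives
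$$\mathbb E\Big|n^{-1/2}\sum_{i=1}^n\xi_i\Big|^4\le3\big(\mathbb E|\xi_1|^2\big)^2+\frac1n\mathbb E|\xi_1|^4.\tag{8}$$
Since $nm_Q\ge1/2$, it follows that
$$\frac1{2L}\le\mathbb EZ_Q^2\le1,\qquad\mathbb EZ_Q^4\le5,\qquad\mathbb E|Z_Q|\ge c.\tag{9}$$
The last bound follows from the first two by Hölder's inequality.

Let $g_k=\sum_{Q\text{ at level }k}\operatorname{sign}(Z_Q)f_Q$. At any point, at most one term is nonzero. Hence
$$|g_k(x)-g_k(y)|\le C\min\Big(1,\frac{d(x,y)}{r_k}\Big),\qquad \mathbb E\int r_k^pg_k\,d(\mu_n-\mu)\ge c\sum_{Q\text{ at level }k}w_Q.\tag{10}$$
We use the easy half of Kantorovich duality: if $|g(x)-g(y)|\le A\,d(x,y)^p$ for all $x,y$, then $\int g\,d(\mu_n-\mu)\le A\,T_p(\mu_n,\mu)$.

**Proof of Theorem 1(b).** For $p<1$ we have $\sum_kr_k^p\min(1,t/r_k)\le C_pt^p$. So every finite sum $\sum_kr_k^pg_k$ is $p$-Hölder with constant at most $C_p$. By (10), $e_n\ge c_p\sum_Qw_Q$. Together with $e_n\ge c_pR_n$ and (S3), this proves the lower bound. The upper bound is part (a). ∎

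**Proof of Theorem 1(c) for general spaces.** Let $p=1$. We may assume $R_1>0$, since otherwise $\Phi_n=0$. We show that only $O(\log(n+1))$ levels matter.

On the core of a site $Q$ we have $b_{r_Q/2}\le m_Q\le1/2$, and therefore $\rho_1\ge r_Q/2$. By (S2), every site has $r_Q\le4nR_1$.

At each level the cores are disjoint, so the masses $m_Q$ at that level sum to at most $L$. Since $\sqrt{m_Q/n}\le\sqrt2\,m_Q$, level $k$ has total weight at most $Cr_k$. By (4), the levels with $r_k\le\varepsilon R_1/\sqrt n$ have total weight at most $C\varepsilon\Phi_n$. For a small absolute constant $\varepsilon$, they can be absorbed into the left side of (S3).

Discard those levels. The remaining sites occupy at most $K=\lceil C\log(n+1)\rceil$ levels and satisfy
$$\Phi_n\le C\Big(R_n+\sum_Qw_Q\Big).\tag{11}$$
Each function $r_kg_k$ is $C$-Lipschitz, so (10) gives $e_n\ge cK^{-1}\sum_Qw_Q$. Combining this with (11) and $e_n\ge cR_n$ proves the claim. ∎

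## 6. The optimal factor in Hilbert space

Let $\mathcal X$ be a Hilbert space and let $p=1$. We work with the finite family of sites in (11). To finish the proof of Theorem 1, it suffices to show that
$$e_n\ge cK^{-1/2}\sum_Qw_Q.\tag{12}$$

**Step 1: thinning.** Keep only the levels in one residue class modulo $7$, chosen to retain at least a seventh of the weight. Then simultaneously delete every site $Q'$ for which some site $Q$ of this class satisfies
$$r_Q>r_{Q'},\qquad V_Q\cap V_{Q'}\ne\varnothing,\qquad m_{Q'}>m_Q\,r_{Q'}/r_Q .$$

Fix $Q$ and a smaller radius $r'$. The sites of radius $r'$ deleted because of $Q$ have disjoint cores inside $B(c_Q,r_Q)$. So their masses sum to at most $Lm_Q$. Their total weight is therefore at most
$$\frac{r'}{\sqrt n}\cdot\frac{Lm_Q}{\sqrt{m_Qr'/r_Q}}=L\sqrt{r'/r_Q}\;w_Q .$$
Since $L\sum_{i\ge1}4^{-7i}<1/2$, at least half the weight survives. From now on we use only the surviving sites. They satisfy
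$$r_{Q'}<r_Q\ \text{ and }\ V_Q\cap V_{Q'}\neq\varnothing\quad\Longrightarrow\quad m_{Q'}\le m_Q/16.\tag{13}$$

**Step 2: a maximal inequality.** Put $v_Q=r_Q\nabla f_Q$. This vector field vanishes outside $V_Q$, is bounded by $C$, and is $(C/r_Q)$-Lipschitz. These constants are absolute, because $f_Q$ is a smooth radial function that is constant near its centre. Define
$$S_j(x)=\sum_{P:\ r_P\ge r_j}Z_P\,v_P(x).$$
We claim that, for each fixed $x$,
$$\mathbb E\max_j|S_j(x)|\le C\sqrt K.\tag{14}$$

List the sites $P$ with $x\in V_P$ as $P_1,\dots,P_l$, in order of decreasing radius. Here $l\le K$. For an interval $J$ of indices,
$$\sum_{i\in J}Z_{P_i}v_{P_i}(x)=\sqrt n\int F\,d(\mu_n-\mu),\qquad F(y)=\sum_{i\in J}m_{P_i}^{-1/2}f_{P_i}(y)\,v_{P_i}(x).$$
By (13), the masses $m_{P_i}$ decrease geometrically. So $|F(y)|\le Cm_{P_i}^{-1/2}$, where $i$ is the last index in $J$ with $y\in V_{P_i}$. If there is no such index, then $F(y)=0$.

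Since $\mu(V_{P_i})\le m_{P_i}$ and $m_{P_i}\ge1/(2n)$, we get
$$\int|F|^2d\mu\le C|J|,\qquad\int|F|^4d\mu\le Cn|J| .$$
By (8), the sum over $J$ has fourth moment at most $C|J|^2$.

Every initial segment of indices is a disjoint union of dyadic intervals of distinct lengths. At most $K2^{-s}$ dyadic intervals of length $2^s$ lie in $\{1,\dots,l\}$. Hence
$$\mathbb E\max_j|S_j(x)|\le\sum_{s\ge0:\ 2^s\le K}\big(K2^{-s}\cdot C4^s\big)^{1/4}\le C\sqrt K ,$$
which proves (14).

**Step 3: a stopped test function.** Call $P$ an *ancestor* of $Q$ if there is a chain of sites from $Q$ to $P$ in which the radii strictly increase and consecutive sets $V$ intersect. Let $\mathcal A(Q)$ consist of $Q$ and its ancestors.

Summing radii along a chain gives $|c_P-c_Q|<r_P/4$ for $P\in\mathcal A(Q)$. By (S1), $\mathcal A(Q)$ therefore has at most one site at each level.

Let $a=\delta/\sqrt K$, where $\delta>0$ is a small absolute constant chosen below. The Lipschitz bounds on the $v_P$ and a geometric sum give an absolute constant $C_0$ with the following property. If $a|Z_P|\le1$ for all $P\in\mathcal A(Q)$, and $|x-y|\le r_j$, then
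$$a\sum_{P\in\mathcal A(Q):\ r_P\ge r_j}|Z_P|\,|v_P(x)-v_P(y)|\le C_0.\tag{15}$$

Call a site $P$ at level $j$ *safe* if
$$a|Z_P|\le1\qquad\text{and}\qquad a|S_j(c_P)|\le1+C_0 .$$
Call $Q$ *active* if every site of $\mathcal A(Q)$ is safe. Ancestors of active sites are active. Define
$$g=a\sum_{Q\text{ active}}r_QZ_Qf_Q .$$

We check that $g$ is $(1+2C_0)$-Lipschitz. If $x$ lies in no $V_Q$ with $Q$ active, then $\nabla g(x)=0$. Otherwise let $Q$ be the active site of smallest radius with $x\in V_Q$, and let $k$ be its level.

Every site contributing to $S_k(x)$ or $S_k(c_Q)$ belongs to $\mathcal A(Q)$, and so is active. Hence $\nabla g(x)=aS_k(x)$. By (15),
$$|\nabla g(x)|\le a|S_k(c_Q)|+C_0\le1+2C_0 .$$

**Step 4: each site is likely to be active.** Fix $Q$. Suppose that $a|Z_P|\le1$ for all $P\in\mathcal A(Q)$, and that $a\max_j|S_j(c_Q)|\le1$.

Let $P\in\mathcal A(Q)$ have level $j$. Every site contributing to $S_j(c_P)$ or $S_j(c_Q)$ lies in $\mathcal A(Q)$, and $|c_P-c_Q|\le r_j$. By (15), $P$ is safe. Thus $Q$ is active.

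By (9), (14) and Markov's inequality,
$$\mathbb P(Q\text{ is not active})\le Ka^2+Ca\sqrt K=\delta^2+C\delta .$$
For small enough $\delta$, the Cauchy–Schwarz inequality and (9) give $\mathbb E[Z_Q^2;\,Q\text{ active}]\ge1/(4L)$. Therefore
$$(1+2C_0)\,e_n\ge\mathbb E\int g\,d(\mu_n-\mu)=a\sum_Qw_Q\,\mathbb E[Z_Q^2;\,Q\text{ active}]\ge\frac{\delta}{4L\sqrt K}\sum_Qw_Q .$$
This proves (12) and completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries

**Corollary 3.** Suppose $R_m\le Am^{-\alpha}$ for all $m\le n$, and let $\gamma>\alpha$. Then, for $l\le n$,
$$l^{-\gamma}\sum_{m\le l}m^{\gamma-1}R_m\le C_{\alpha,\gamma}A\,l^{-\alpha}.$$
Apply Theorem 1(a) with $\gamma=1/2$, or Theorem 2 with $\gamma=(1+\alpha)/2$. The reverse inequalities follow from $c_pR_m\le u_m\le e_m$. ∎

**Corollary 4.** Let $s_*=\liminf_m(-\log R_m/\log m)\in[0,\infty]$. For $s>0$, the series $\sum_m m^{s-1}R_m$ converges if $s<s_*$. Since $R_m$ is nonincreasing, convergence implies that $m^sR_m$ is bounded, and hence that $s\le s_*$.

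Let $0<s<1$. By (3) and the boundedness of the support, the series converges if and only if
$$\int_0^1r^{p-1}\int b_r^{-s}\,d\mu\,dr<\infty.\tag{16}$$
If $\beta(1-s)<p$, then (16) holds. Conversely, (16) and monotonicity in $r$ give $\int b_r^{-s}d\mu=O(r^{-p})$. Jensen's inequality then gives $\beta(1-s')\le ps'/s<p$ for $0<s'<s$. Consequently
$$\min(s_*,1)=1-q_p .$$

Statements 1 and 3 now follow from Corollary 3 and the bound $c_pR_n\le u_n\le e_n$. Formula (1) follows from $u_n^{1/p}\le\mathbb EW_p(\mu_n,\mu)\le e_n^{1/p}$.

If $q_p<1/2$, then $\sum_m m^{-1/2}R_m<\infty$, so Theorem 1(a) gives $e_n=O(n^{-1/2})$. If also $p\le1$ and $\mu$ is not a point mass, choose a bounded $p$-Hölder function with positive variance. The scalar central limit theorem then gives $e_n\gtrsim n^{-1/2}$. ∎

**Corollary 5.** By monotone convergence, $\sqrt n\,\Phi_n$ increases to $p$ times the stated integral. The first assertion therefore follows from Theorem 1(b).

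By Kantorovich duality, $T_p(\mu_n,\mu)$ is the norm of $\mu_n-\mu$ in the Lipschitz-free space over $(\mathcal X,d^p)$. For $p<1$ this separable Banach space has the Schur property [K], so it contains no copy of $c_0$. In a separable Banach space containing no copy of $c_0$, centred i.i.d. variables $\xi_i$ satisfy the central limit theorem if and only if $\sup_n n^{-1/2}\,\mathbb E\|\xi_1+\dots+\xi_n\|<\infty$ (Pisier and Zinn; see [LT, §10.1]). This gives the second assertion. ∎

## 8. Sharpness and examples

**Both Hilbert space bounds are attained.** Consider the uniform law on $[0,1]^2$, and the law of $\mathbf 1_{[0,t]}\in L^2[0,1]$ with $t$ uniform on $[0,1]$. Both have $b_r\asymp\min(r,1)^2$ on their supports. So for $p=1$ and $n\ge2$, both have $\Phi_n\asymp(\log n)/\sqrt n$.

For the square, $e_n\asymp\Phi_n/\sqrt{\log n}$ by [AKT]. The second measure is isometric to Lebesgue measure on $[0,1]$ with the distance $|s-t|^{1/2}$. Theorem 1(b) with $p=1/2$ therefore gives $e_n\asymp\Phi_n$. Thus the orders of the ball masses cannot determine $\mathbb EW_1$ more precisely than Theorem 1(c) does.

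**The threshold $n^{-1/2}$ is necessary for $p>1$.** The uniform laws on $[0,1]$ and on $[0,1]\cup[2,3]$ both have $b_r\asymp\min(r,1)$. The first has $e_n\asymp n^{-p/2}$ [BL]. The second has $e_n\asymp n^{-1/2}$, because mass of that order must cross the gap.

**Neither Weed–Bach dimension gives the rate.** Let $\lambda_k$ be uniform on the centres of the $2^{5k}$ dyadic cubes of generation $k$ in $[0,1)^5$. Put $\mu=\sum_{k\ge1}2^{-k}\lambda_k$ and take $p=1$.

Since $\mu$ is discrete, $d_*(\mu)=0$. Covering all but $o(\varepsilon)$ of its mass by sets of diameter $\varepsilon$ requires covering most atoms of the $\lambda_k$ with $\varepsilon<2^{-k}\le2\varepsilon$. This takes order $\varepsilon^{-5}$ sets. The definition of $d_1^*$ in [WB] allows only a mass $\varepsilon^{s/(s-2)}=o(\varepsilon)$ to be omitted, so $d_1^*(\mu)=5$.

A dyadic cube $A$ of generation $m$ receives mass $2^{1-6m}$ from the terms with $k\ge m$. It also contains at most one atom from the terms with $k<m$, and that atom has mass $2^{-6k}$. Hence
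$$\sum_A\mu(A)^q\asymp\sum_{k\le m}2^{(5-6q)k},\qquad\beta(q)=\max(5-6q,0),\qquad q_1=\frac23 .$$
By (1), the dimension governing $\mathbb EW_1$ is $3$, strictly between $d_*=0$ and $d_1^*=5$. It also differs from the upper quantization dimension of order one, which is $5/2$ by [KNZ].
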